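# A short proof that primitive cocycles give orthogonal primitive Casimir tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Azcárraga, Macfarlane, Mountain and Pérez Bueno attach a tensor $t$ to each primitive cocycle of a compact simple Lie algebra. Their main theorem says that these tensors are symmetric, mutually orthogonal and primitive, and that they give exactly the primitive Casimir operators. We give a short self-contained proof. It does not invoke the transgression theorem: the part of that theorem which is needed follows from one short induction, carried out modulo the invariants of lower degree. For $su(n)$, evaluation at a single matrix replaces the original $d$- and $f$-tensor calculus and gives the tensors and their norms in every order.

## 1. Statement and background

Let $G$ be a compact connected Lie group, not necessarily simple. Choose an invariant inner product on its Lie algebra $\mathfrak g$ and an orthonormal basis with $[e_a,e_b]=C_{abc}e_c$. Repeated indices are summed.

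We identify a symmetric tensor $h$ with the polynomial $h_{a_1\dots a_m}x_{a_1}\cdots x_{a_m}$ in $S=\mathbb R[x_a]$. We identify a skew tensor $\Omega$ with the form $\Omega_{a_1\dots a_q}\theta_{a_1}\cdots\theta_{a_q}$ in the exterior algebra $\Lambda=\Lambda[\theta_a]$. In both algebras, $\langle\ ,\ \rangle$ is full contraction of tensors of equal order. It is positive definite and invariant.

Let $J=\bigoplus J^m$ be the algebra of invariant polynomials. Call $h\in J^m$, $m>0$, *decomposable* if it is a sum of products of two invariants of positive degree, and *primitive* otherwise. Put
$$x=x_ae_a,\qquad \theta=\theta_ae_a,\qquad F=[\theta,\theta],\quad\text{so that } F_a=C_{abc}\theta_b\theta_c .$$

The two constructions (3.4) and (3.15) of [1] are
$$\Omega_h=h(\theta,F,\dots,F),\qquad
t(\Omega)_{a_1\dots a_m}=\Omega_{j_1\dots j_{2m-2}a_m}C_{a_1j_1j_2}\cdots C_{a_{m-1}j_{2m-3}j_{2m-2}} .$$
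The primitive cocycles of [1] are the forms $\Omega_h$ with $h$ primitive. Write $t_h=t(\Omega_h)$.

**Theorem 1** ([1, Lemmas 3.2–3.3 and Corollaries 3.1–3.3]).

**(a)** For every invariant $(2m-1)$-form $\Omega$, the tensor $t(\Omega)$ is invariant and symmetric, and
$$t(\Omega)_{a_1\dots a_m}\,k_{a_1\dots a_r}=0\qquad\text{for all }k\in J^r,\ 0<r<m .$$
In particular, it is traceless if $m>2$, and $t$-tensors of different orders have zero maximal contraction.

**(b)** If $h$ is decomposable, then $\Omega_h=0$ and $t_h=0$. If $h$ is primitive, then $\Omega_h$ is a non-exact cocycle and $t_h$ is primitive.

**(c)** Let $h_1,\dots,h_l$ be free homogeneous generators of $J$, of degrees $m_i$. Then $t_{h_1},\dots,t_{h_l}$ are also free generators, so their monomials form a basis of $J$. The elements
$$\mathcal C_i=(\Omega_{h_i})_{j_1\dots j_{2m_i-1}}\,e_{j_1}\cdots e_{j_{2m_i-1}}\in U(\mathfrak g)$$
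are Casimir operators of order $m_i$, and they freely generate the centre of $U(\mathfrak g)$.

Such generators $h_i$ exist, with $l=\operatorname{rank}\mathfrak g$, by Chevalley's theorem on polynomial invariants. This is background in [1] too. It is not used in (a) or (b).

For $su(n)$ one can take as generators the traces of the powers $2,\dots,n$. Hence the tensor $t^{(m)}$ built from the trace of the $m$-th power is primitive for $2\le m\le n$ and zero for $m>n$. Theorem 2 in §3 makes this explicit.

### Previous proofs

In [1], part (a) is proved by index calculations with the Jacobi and invariance identities. Primitivity is asserted in Lemma 3.2 there, but the proof does not address it.

The real difficulty is to show that $\Omega_h\ne0$ for primitive $h$. This is part of the transgression theorem of Cartan, Chevalley and Koszul [4]; see [5, 6, 7]. The algebraic proofs known to me combine the acyclicity of the Weil algebra, the Hopf–Koszul–Samelson structure theorem, and a filtration or comparison argument. Alekseev and Meinrenken [8] recover the correspondence from a Maurer–Cartan equation. Recent work quotes the theorem as a black box [9, Theorem 2.10], [10, Theorem 3.8].

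For $su(n)$, [1, §6.2] computes $t^{(m)}$ and its norm for $m\le5$, using an appendix of trace identities. It leaves a factor $\lambda(n)$ in $t^{(5)}$ undetermined. De Azcárraga and Macfarlane later found this factor and the norms of all the cocycles [2], and they record the factorisation of $\|t^{(m)}\|^2$ as proved for $m\le5$ [3].

### What is new

Theorem 1 is known, and the contribution is its proof.

- Writing $t(\Omega)$ as an inner product reduces (a) to two one-line identities.
- Passing to the quotient by the lower-degree invariants reduces non-vanishing to one short induction. No acyclicity of the Weil algebra, structure theorem for $H^*(\mathfrak g)$, spectral sequence or root system is used.
- For $su(n)$, one evaluation gives the exactly normalised $t^{(m)}$ and its norm for all $m$ and $n$. I have not seen these formulas stated for the tensors of [1].

Several ingredients are classical. Facts (A) and (B) below are due to Chevalley and Eilenberg [11]. The complex in §2.3 is Cartan's model [4], its elements $u_p$ are the terms of the Chern–Simons form, and chasing through a double complex is standard. The idea of choosing generators orthogonal to products goes back to Dynkin; see [6]. For $m\le n$, the hook sum in Theorem 2 is proportional to the matrix cumulant of Capitaine and Casalis [12], in the form given by Lacroix and Zuber [13].

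## 2. Proof of Theorem 1

### 2.1. Two facts about forms

Let $L_a$ be the derivation of $S\otimes\Lambda$ with $L_a\theta=[e_a,\theta]$ and $L_ax=[e_a,x]$. The invariants are the elements killed by all $L_a$.

Let $\iota_a=\partial/\partial\theta_a$, and let $d$ be the odd derivation with $d\theta=F$ and $dx=0$. The Jacobi identity gives $[\theta,F]=0$, so $dF=0$ and $d^2=0$. Checking on generators shows that
$$d=\theta_aL_a,\qquad d\iota_a+\iota_ad=2L_a\qquad\text{on }\Lambda .$$

**(A)** *Invariant forms are closed, and they are orthogonal to exact forms.*

They are closed by the first identity. Averaging over $G$ is the orthogonal projection $\pi$ onto the invariant forms. It commutes with $d$, so $\pi d=d\pi=0$.

**(B)** *$G$ acts trivially on the cohomology $H(\Lambda,d)$.*

Indeed, by the second identity each $L_a$ sends closed forms to exact forms.

### 2.2. Proof of (a)

The definition of $t(\Omega)$ reads
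$$t(\Omega)_{a_1\dots a_m}=\langle\Omega,\;F_{a_1}\cdots F_{a_{m-1}}\theta_{a_m}\rangle .\tag{1}$$
This tensor is invariant, and it is symmetric in its first $m-1$ indices. Since
$$F_a\theta_b-F_b\theta_a=d(\theta_a\theta_b),$$
exchanging the last two indices changes the right-hand entry of (1) by an exact form. By (A), the tensor is therefore fully symmetric.

For $k\in J^r$ with $0<r<m$, the form $\Omega_k$ is invariant, so (A) gives
$$k_{a_1\dots a_r}F_{a_1}\cdots F_{a_r}=d\Omega_k=0 .$$
Thus the contraction of (1) with $k$ vanishes. ∎

### 2.3. Non-vanishing

**Lemma.** *If $h\in J^m$, $m>0$, and $\Omega_h=0$, then $h$ is decomposable.*

*Proof.* Let $\iota=x_a\iota_a$. Then $\iota^2=0$. Also $d\iota+\iota d=2x_aL_a$, because both sides are derivations sending $\theta$ to $2[x,\theta]$ and $x$ to $0$. Hence $d\iota=-\iota d$ on the invariants of $S\otimes\Lambda$.

*Step 1: a chain from $\Omega_h$ to $h$.* With exponents denoting repeated arguments, define the invariants
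$$u_p=h(\theta,F^{m-1-p},x^p),\qquad v_p=h(F^{m-p},x^p).$$
Thus $u_0=\Omega_h$ and $v_m=h$. For $0\le p<m$ we have
$$du_p=v_p,\qquad \iota u_p=\frac{2m-1-p}{p+1}\,v_{p+1}.\tag{2}$$

The first equation is immediate, and so is the second when $p=m-1$. For $p<m-1$, put $w=h(\theta,[\theta,x],F^{m-2-p},x^p)$. Since $\iota\theta=x$ and $\iota F=-2[\theta,x]$,
$$\iota u_p=v_{p+1}+2(m-1-p)\,w.$$
The odd derivation $\theta_aL_a$ sends $\theta,F,x$ to $F,0,[\theta,x]$ respectively, and it kills the invariant $u_{p+1}$. This gives $v_{p+1}=(p+1)w$, which proves (2).

*Step 2: remove the lower invariants.* Let $I\subset S$ be the ideal generated by $J^1,\dots,J^{m-1}$. Let $R_p$ be the degree $p$ part of $S/I$, and put $A_p=(R_p\otimes\Lambda)^G$.

By averaging, taking invariants commutes with taking quotients and cohomology. The maps $d$ and $\iota$ are $S$-linear, so they act on $\bigoplus A_p$, and the identities above hold there. For $0<p<m$ we have $R_p^G=0$, and so (B) gives
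$$H(A_p,d)=\bigl(R_p\otimes H(\Lambda,d)\bigr)^G=R_p^G\otimes H(\Lambda,d)=0.\tag{3}$$

*Step 3: induction.* We claim that, in this quotient, $v_p\in d\iota A_{p-1}$ for $p=1,\dots,m$.

Since $u_0=0$, equation (2) gives $v_1=0$. Suppose that $v_p=d\iota b$ with $p<m$. Then $u_p-\iota b$ is closed, so by (3) it equals $db'$ for some $b'\in A_p$. Therefore
$$\iota u_p=\iota db'=-d\iota b',$$
and (2) gives the claim for $p+1$.

In particular $h=v_m$ is $d$-exact in the quotient. It has degree $0$ in $\theta$, so it is zero there. Thus $h=\sum f_ik_i$, with the $k_i$ invariant and all factors homogeneous of positive degree. Averaging this equation over $G$ makes the $f_i$ invariant too. ∎

### 2.4. Proof of (b) and (c)

Contracting (1) with $h$ gives
$$\langle t_h,h\rangle=\|\Omega_h\|^2.\tag{4}$$
By (a), $t_h$ is orthogonal to every decomposable element of $J^m$.

If $h$ is decomposable, (4) therefore gives $\Omega_h=0$, and so $t_h=0$.

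If $h$ is primitive, then $\Omega_h\neq0$ by the Lemma. By (A) it is closed and not exact. By (4), $t_h\ne0$. Being orthogonal to all decomposables, $t_h$ is not decomposable. This proves (b).

By (b), the linear map $h\mapsto t_h$ induces an injective, hence bijective, endomorphism of $J^m/\{\text{decomposables}\}$. Induction on the degree shows that the $t_{h_i}$ generate $J$. In each degree they have as many monomials as the $h_i$, so these monomials form a basis.

Finally, skew-symmetry lets us replace each consecutive pair $e_je_{j'}$ in $\mathcal C_i$ by $\frac12C_{jj'a}e_a$. Thus, as in [1],
$$\mathcal C_i=2^{1-m_i}(t_{h_i})_{a_1\dots a_{m_i}}e_{a_1}\cdots e_{a_{m_i}} .$$
This element is central because $t_{h_i}$ is invariant. By the Poincaré–Birkhoff–Witt theorem its leading symbol is $2^{1-m_i}t_{h_i}$, and the leading symbol of any central element lies in $J$. Since the symbols of the $\mathcal C_i$ freely generate $J$, induction on the order shows that the $\mathcal C_i$ freely generate the centre. ∎

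## 3. The tensors of $su(n)$ in every order

We use the Gell-Mann conventions of [1]. Elements of $u(n)$ and $su(n)$ are Hermitian matrices $X=x_aT_a$, with bracket $-i[X,Y]$ and inner product $2\operatorname{tr}XY$. Then $C_{abc}=f_{abc}$.

Put $p_m=\operatorname{tr}X^m$ and $t^{(m)}=t_{p_m}$. The tensor $k^{(m)}$ of [1] is $(-i)^mp_m$, so using it instead multiplies $t^{(m)}$ by $(-i)^m$.

For $0\le j<m$, let $s_j$ be the Schur polynomial of the hook $(m-j,1^j)$ in the eigenvalues of $X$, and let
$$a_j=\prod_{r=j+1}^{m-1}(n-r)\prod_{r=m-j}^{m-1}(n+r).$$

**Theorem 2.** *For all $m,n\ge2$,*
$$t^{(m)}=\frac1{(2m-3)!!}\sum_{j=0}^{m-1}(-1)^ja_js_j,\qquad
\|t^{(m)}\|^2=\frac{a_0+\dots+a_{m-1}}{2^m\,m!\,((2m-3)!!)^2}\;n\prod_{r=1}^{m-1}(n^2-r^2).$$

For $m>n$ the first formula vanishes term by term: $a_j=0$ for $j<n$, and $s_j=0$ for $j\ge n$. This is the collapse of the generic formulas that [1] exhibits for $m\le5$.

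*Proof.* We may compute in $u(n)$. Take $T_0$ proportional to the identity. By Theorem 1(a) with $k=p_1$, every component of $t^{(m)}$ with an index $0$ vanishes. The other components are those of $su(n)$, by (1), because $F$ does not involve $\theta_0$.

*Step 1: the tensor up to scale.* We use the following standard facts [14].

- The nonzero Schur polynomials $s_\lambda$, $\lambda\vdash m$, form a basis of $J^m$.
- By Schur–Weyl duality, $s_\lambda(X)=\operatorname{tr}(P_\lambda X^{\otimes m})/f^\lambda$. Here the $P_\lambda$ are the isotypic projectors of the symmetric group on $(\mathbb C^n)^{\otimes m}$, and the $f^\lambda$ are the dimensions of its irreducible representations.
- By the hook-content formula, $s_\lambda(1)/f^\lambda=\frac1{m!}\prod_{(r,c)\in\lambda}(n+c-r)$.
- Modulo products of two or more power sums, $s_j\equiv(-1)^jp_m/m$, and $s_\lambda\equiv0$ if $\lambda$ is not a hook.

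The components of $s_\lambda$ are $\operatorname{tr}(P_\lambda\,T_{a_1}\otimes\dots\otimes T_{a_m})/f^\lambda$. Parseval's identity gives
$$\langle s_\lambda,s_\mu\rangle=\frac{\operatorname{tr}(P_\lambda P_\mu)}{2^mf^\lambda f^\mu}=\delta_{\lambda\mu}\,\frac{s_\lambda(1)}{2^mf^\lambda}.$$
In particular,
$$\|s_j\|^2=\frac{N_j}{2^m\,m!},\qquad N_j=\prod_{r=-j}^{m-1-j}(n+r).$$
Since $t^{(m)}$ is orthogonal to products, its expansion in this orthogonal basis is
$$t^{(m)}=\gamma\sum_{j<\min(m,n)}(-1)^j\,s_j/N_j\tag{5}$$
for some constant $\gamma$.

*Step 2: evaluation at $E=\operatorname{diag}(1,0,\dots,0)$.* As matrices, $F=-2i\theta^2$. Hence
$$\Omega_{p_m}=(-2i)^{m-1}\operatorname{tr}\theta^{2m-1}.$$
By (1), $t^{(m)}(E)$ is the inner product of this form with
$$(2F_{11})^{m-1}\,2\theta_{11}=2^m(-2i)^{m-1}(m-1)!\sum_K\omega_K,\qquad
\omega_K=\theta_{11}\prod_{k\in K}(\theta_{1k}\theta_{k1}).$$
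Here $K$ runs over the $(m-1)$-element subsets of $\{2,\dots,n\}$, and there is no summation inside $\omega_K$.

Extend the inner product to a Hermitian one. Distinct monomials of degree $q$ in the matrix entries of $\theta$ are orthogonal, and each has squared norm $2^{-q}/q!$.

The coefficient of $\omega_K$ in $\operatorname{tr}\theta^{2m-1}$ is $(2m-1)(m-1)!$. Indeed, $\theta_{11}$ can occupy any of $2m-1$ positions, and the pairs $\theta_{1k}\theta_{k1}$ follow it cyclically in any order. All these rearrangements are even. Therefore
$$t^{(m)}(E)=2^m4^{m-1}(m-1)!\binom{n-1}{m-1}\frac{(2m-1)(m-1)!}{2^{2m-1}(2m-1)!}=\frac{a_0}{(2m-3)!!}.$$

Now $s_0(E)=1$ and $s_j(E)=0$ for $j>0$, so $\gamma=a_0N_0/(2m-3)!!$. For every $j$,
$$a_jN_j=n\prod_{r=1}^{m-1}(n^2-r^2).$$
Thus (5) is the first formula of the theorem. The second follows from the orthogonality of the $s_j$. ∎

### The formulas of [1, §6.2]

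The hook representations of the symmetric group are the exterior powers of its standard representation. Frobenius' formula therefore reads
$$\sum_j(-q)^js_j=\sum_{\mu\vdash m}\frac{\prod_i(1-q^{\mu_i})}{1-q}\,\frac{p_\mu}{z_\mu},$$
where $z_\mu$ is the order of the centraliser of a permutation of cycle type $\mu$.

On $su(n)$ we have $p_1=0$. For $m\le5$, the only products that survive in $\sum(-1)^ja_js_j$ are $p_2^2$, with coefficient $(a_0+a_1-a_2-a_3)/8$, and $p_2p_3$, with coefficient $(a_0+a_1-a_3-a_4)/6$. The coefficient of $p_m$ is $\frac1m\sum a_j$. Hence
$$t^{(2)}=np_2,\qquad 3\,t^{(3)}=n^2p_3,\qquad 15\,t^{(4)}=n(n^2+1)p_4-(2n^2-3)p_2^2,$$
$$105\,t^{(5)}=n^2(n^2+5)p_5-5n(n^2-2)p_2p_3 .$$

To pass to the $d$-tensors, put $Y=d_{abc}x_ax_bT_c=2(X^2-p_2/n)$. As polynomials, $\delta=2p_2$, $d^{(3)}=4p_3$, and
$$d^{(4)}=2\operatorname{tr}Y^2=8\Bigl(p_4-\frac{p_2^2}{n}\Bigr),\qquad
d^{(5)}=4\operatorname{tr}XY^2=16\Bigl(p_5-\frac{2p_2p_3}{n}\Bigr).$$
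Substitution gives
$$t^{(4)}=\frac1{120}\bigl[n(n^2+1)\,d^{(4)}-2(n^2-4)\,\delta^2\bigr],$$
$$t^{(5)}=\frac n{1680}\bigl[n(n^2+5)\,d^{(5)}-2(3n^2-20)\,d^{(3)}\delta\bigr].$$

These are the formulas of [1], with the missing factor supplied. Starting from $h=d^{(5)}$ instead of $p_5$ multiplies the last one by $16$. This gives $\lambda(n)=n/105$, in agreement with [2].

## Appendix. The topological meaning of "primitive cocycle"

Nothing above depends on this appendix. In topology, an invariant form of positive degree is called primitive if it is orthogonal to all products $\alpha\beta$ of invariant forms of positive degree. By the Hopf–Koszul–Samelson theorem, these forms make up a space of dimension $l$ [5].

We show that every $\Omega_h$ lies in this space. By Theorem 1(b) the $\Omega_h$ span a space of dimension $l$, so the two notions agree, and Theorem 1 holds with either.

Let $\hat\alpha$ be the contraction operator obtained from a form $\alpha$ by substituting $\iota_a$ for $\theta_a$. In terms of graded commutators, $[\theta_b,\hat\alpha]=\widehat{\iota_b\alpha}$. Since $d=C_{abc}\theta_b\theta_c\iota_a$, the commutator $[d,\hat\alpha]$ is a linear combination of $\theta_b\widehat{L_b\alpha}$ and $\widehat{\iota_bL_b\alpha}$. So if $\alpha$ is homogeneous and invariant, $\hat\alpha$ commutes up to sign with both $d$ and $\iota$.

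Take such an $\alpha$ of positive degree, and put $B_p=(S^p\otimes\Lambda)^G$. The differential $\iota$ is exact at $B_p$ for $p>0$, because its anticommutator with $\theta_a\,\partial/\partial x_a$ is the total degree in $x$ and $\theta$.

We now run the induction of §2.3 backwards, to show that $\hat\alpha v_p\in\iota dB_{p-1}$ for $p=m,\dots,1$. First, $\hat\alpha v_m=0$. Suppose the claim holds for $p+1$, with $p\ge1$. By (2), $\hat\alpha u_p-db$ is killed by $\iota$ for some $b\in B_p$. It therefore equals $\iota b'$ with $b'\in B_{p-1}$, and applying $d$ gives the claim for $p$.

By (A), $dB_0=0$, so $\hat\alpha v_1=0$. Then (2) gives $\iota\hat\alpha\Omega_h=0$, so $\hat\alpha\Omega_h$ is a constant. Finally, $\langle\Omega_h,\alpha\beta\rangle$ is a multiple of $\langle\hat\alpha\Omega_h,\beta\rangle$, which is zero when $\beta$ has positive degree. ∎
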